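\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=0.9in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title[Sharp rigidity for the vectorial dislocation model]{Sharp ranges of the Poisson ratio for existence and rigidity in the vectorial Peierls--Nabarro model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
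We study the vectorial Peierls--Nabarro model with a misfit potential that depends only on the shear displacement. Existence and rigidity were known for Poisson ratio $\nu\in(-1/2,1/3)$, where the reduced operator on the slip plane has a positive kernel. We treat the whole range $\nu\in[-1,1/2]$. With periodicity in the transverse direction, minimizers always exist, and they are straight for every period if and only if $\nu\le1/3$. On the whole slip plane, the De Giorgi conjecture for layer solutions holds if and only if $-1/2\le\nu\le1/3$. The same range is sharp for bounded stable solutions, for a class of potentials containing the sinusoidal and the quartic ones. For the sinusoidal potential, the straight dislocation is the only bounded solution with uniform far-field limits, up to translation, if and only if $\nu\le1/3$. This last result assumes neither monotonicity, stability nor periodicity, and an integral identity takes the place of the maximum principle in its proof.
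\end{abstract}
\maketitle

\section{Introduction and main results}

A dislocation is a line in a crystal along which slip terminates. The Peierls--Nabarro (PN) model resolves its core by joining two linearly elastic half-spaces across the slip plane through a nonlinear misfit potential $\gamma$ \cite{AHL}. An isotropic material enters through its shear modulus $G$ and its Poisson ratio $\nu\in[-1,1/2]$.

Suppose that $\gamma$ depends only on the displacement along the Burgers vector. Gao, Liu and Liu \cite{GLL} proved that, under transverse periodicity, energy minimizers exist and that minimizers and layer solutions are straight dislocations, provided $\nu\in(-1/2,1/3)$. This restriction makes a certain kernel positive, and it excludes common metals such as copper. Two questions remain:
\begin{enumerate}[(i)]
\item For which $\nu$ do minimizers exist, and for which $\nu$ are they straight?
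\item For which $\nu$ are the monotone solutions, or the stable solutions, one-dimensional?
\end{enumerate}
The two questions turn out to have different answers. We recall the reduced equation in Section \ref{sec:model}, review earlier work in Section \ref{sec:earlier}, and state the results in Section \ref{sec:main}.

\subsection{The reduced scalar equation and its energy}\label{sec:model}
Let $X=(x,z)$ be coordinates on the slip plane, with the Burgers vector along the $x$ axis, and put $\beta=1-\nu\in[1/2,2]$. The Dirichlet to Neumann map reduces the PN model to equations for the traces $u_1^+,u_3^+$ of the shear and transverse displacements; see \cite[Section 2.1]{GLL}. The transverse displacement is given by
\begin{equation}\label{eq:u3}
\hat u_3^+(k)=-\frac{\nu k_1k_2}{\beta k_1^2+k_2^2}\,\hat u_1^+(k),
\end{equation}
and $u=u_1^+$ solves, with $W=\beta\gamma/(2G)$,
\begin{equation}\label{eq:main}
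\cL u+W'(u)=0,\qquad \widehat{\cL u}=m\hat u,\qquad m(k)=m_\beta(k)=\frac{\beta|k|^3}{\beta k_1^2+k_2^2}.
\end{equation}
All our results concern \eqref{eq:main}. With this normalization, $\cL$ acts on functions of $x$ alone as $\Lambda:=(-\p_{xx})^{1/2}$. Throughout the paper we assume
\begin{equation}\label{eq:W}
W\in C^\infty(\R),\quad W\ge0,\quad W>0\text{ on }(-1,1),\quad W(\pm1)=0,\quad W''(\pm1)>0.
\end{equation}
Further wells outside $[-1,1]$ are allowed. The classical example is the sinusoidal potential
\begin{equation}\label{eq:cos}
W(t)=\frac a{\pi^2}(1+\cos\pi t),\qquad a>0.
\end{equation}
The far-field condition is
\begin{equation}\label{eq:far}
\lim_{x\to\pm\infty}u(x,z)=\pm1\quad\text{for every }z.
\end{equation}

\begin{definition}
A solution $u$ of \eqref{eq:main} in $\R^2$ is a \emph{layer solution} if $u_x>0$ and \eqref{eq:far} holds. It is \emph{stable} if
\[
\cQ(\varphi):=\langle\cL\varphi,\varphi\rangle+\int W''(u)\varphi^2\ge0\quad\text{for all }\varphi\in C_c^\infty(\R^2).
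\]
It is \emph{one-dimensional} if $u(X)=\phi(e\cdot X)$ for some function $\phi$ and unit vector $e$.
\end{definition}

We write $U(x)$ for the layer solution of $\Lambda U+W'(U)=0$ with $U(0)=0$, and call it the straight dislocation. Fix $\eta\in C^\infty(\R)$ with $\eta(x)=\pm1$ for $\pm x\ge1$. For a period $L>0$ let $\Omega_L=\R\times(\R/L\Z)$ and $\cA_L=\eta+H^{1/2}(\Omega_L)$. The renormalized energy of $u=\eta+v\in\cA_L$ is
\begin{equation}\label{eq:F}
F_L(u)=\frac12\langle\cL v,v\rangle+\langle\Lambda\eta,v\rangle+\int_{\Omega_L}W(u)\in(-\infty,\infty].
\end{equation}
This is the functional of \cite{GLL}, normalized so that its Euler--Lagrange equation is \eqref{eq:main}. The period in \cite{GLL} is $1$. By scaling, period $L$ with potential $W$ is equivalent to period $1$ with potential $LW$.

\subsection{Earlier work and unsolved problems}\label{sec:earlier}
For $\nu=0$ we have $\cL=(-\Delta)^{1/2}$. The symmetry of stable solutions is then due to Cabr\'e and Sol\`a-Morales \cite{CSM} in two dimensions and to Figalli and Serra \cite{FS} in three. Toland \cite{T} classified the bounded one-dimensional solutions for the potential \eqref{eq:cos}.

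Dong and Gao \cite{DG} showed that the kernel of $\cL$ is positive for $\nu\in(-1/2,1/3)$. In that range they proved that bounded stable solutions in $\R^2$ are one-dimensional, following Cinti, Serra and Valdinoci \cite{CSV}. Gao and Scott \cite{GS} extended this to transversely isotropic media, again for those elastic constants that give a positive kernel. These papers and \cite{GLL} are the closest earlier work. All three need a strictly positive kernel, and we know of no earlier existence or symmetry theorem for \eqref{eq:main} that covers $\nu\notin(-1/2,1/3)$.

The mechanism behind our counterexamples is known. In line tension theory, a straight dislocation is unstable when $E+E''<0$, where $E(\theta)$ is the energy factor at orientation $\theta$ \cite{dWK,AHL}. Microstructure also appears in sharp interface limits of phase field models for dislocations \cite{CGM}. For the bidomain Allen--Cahn equation, Mori and Matano \cite{MM} proved that planar fronts are unstable in directions where the Frank diagram is not convex, and zigzag fronts are studied in \cite{MMNS}. Here we construct curved stationary solutions of the PN equation itself, and we show that rigidity survives in part of the range where the kernel changes sign.

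\subsection{Main results and strategies}\label{sec:main}
Throughout, $\nu\in[-1,1/2]$ and $W$ satisfies \eqref{eq:W}. The first theorem answers question (i).

\begin{theorem}[Existence and rigidity of minimizers]\label{thm:min}\leavevmode
\begin{enumerate}[(i)]
\item For every $\nu$ and $L$, the energy $F_L$ attains its minimum on $\cA_L$. If $W''$ is bounded, each minimizer is a smooth bounded solution of \eqref{eq:main} and satisfies \eqref{eq:far} uniformly in $z$.
\item If $-1\le\nu\le1/3$, then for every $L$ the minimizers are exactly the functions $U(x+c)$, $c\in\R$.
\item If $\nu>1/3$, there is $L_1$ such that for $L>L_1$ every minimizer depends on $z$. If $W''\ge-\kappa$ with $\kappa>0$, and $L<2\pi\beta/\kappa$, the minimizers are still the functions $U(x+c)$.
\end{enumerate}
\end{theorem}

By \eqref{eq:u3}, the transverse displacement $u_3^+$ of a minimizer vanishes in case (ii). It does not vanish identically when $\nu>1/3$ and $L>L_1$. The next two theorems answer question (ii).

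\begin{theorem}[De Giorgi conjecture]\label{thm:DG}
All layer solutions of \eqref{eq:main} in $\R^2$ are one-dimensional if and only if $-1/2\le\nu\le1/3$. If $\nu>1/3$, there is a counterexample that is periodic in $z$ and satisfies \eqref{eq:far} uniformly.
\end{theorem}

To construct stable solutions without a maximum principle, we assume that
\begin{equation}\label{eq:H}
\text{there are }M>1,\ \lambda>0\text{ such that }\quad|t-W'(t)/\lambda|\le\tfrac34M\quad\text{for }|t|\le M.
\end{equation}
For \eqref{eq:cos} take $M=3/2$ and $\lambda=2a/\pi$. The left side is then $|t+\frac12\sin\pi t|<1.11$. For $W=\frac a4(1-t^2)^2$ take $M=2$ and $\lambda=3a$. The left side is then at most $16/(9\sqrt3)$.

\begin{theorem}[Stable solutions]\label{thm:stable}\leavevmode
\begin{enumerate}[(i)]
\item If $-1/2\le\nu\le1/3$, every bounded stable solution in $\R^2$ is one-dimensional.
\item If $\nu\notin[-1/2,1/3]$ and \eqref{eq:H} holds, there is a stable solution $u$ in $\R^2$ with $\sup|u|<M$ that is not one-dimensional. It minimizes the energy under all perturbations $\varphi\in C_c^\infty(\R^2)$ with $|u+\varphi|\le M$.
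\end{enumerate}
\end{theorem}

Only the endpoints are new in (i), and (ii) shows that the theorem of \cite{DG} extends no further. We do not claim \eqref{eq:far} for the solution in (ii). For the classical potential we classify all solutions with uniform limits.

\begin{theorem}[Gibbons conjecture for the sinusoidal potential]\label{thm:cos}
Let $W$ be given by \eqref{eq:cos} and let $-1\le\nu\le1/3$. If $u$ is a bounded solution of \eqref{eq:main} in $\R^2$ and \eqref{eq:far} holds uniformly in $z$, then
\[
u(x,z)=\frac2\pi\arctan\big(a(x+c)\big)\quad\text{for some }c\in\R.
\]
The statement is false for every $\nu>1/3$.
\end{theorem}

For bounded solutions periodic in $z$, the limits \eqref{eq:far} are automatically uniform. So for the sinusoidal potential, the rigidity of both minimizers and layer solutions in \cite{GLL} holds for all periods exactly when $\nu\le1/3$. One case is left open. If $-1\le\nu<-1/2$ and $W$ is not sinusoidal, we do not decide whether a $z$-periodic layer solution that is \emph{not} a minimizer must be straight. Our counterexamples for these $\nu$ are periodic in a direction close to the Burgers vector.

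The two ranges come from two properties of the symbol. It is convex exactly when $-1/2\le\nu\le1/3$, and it is increasing in $|k_2|$ exactly when $\nu\le1/3$. Theorems \ref{thm:min}(ii) and \ref{thm:cos} use only the second property. Section \ref{sec:prelim} collects the facts about $\cL$. In Section \ref{sec:min} we prove Theorem \ref{thm:min}, replacing rearrangement by a compactness lemma for the transverse average. Section \ref{sec:DG} proves Theorem \ref{thm:DG} by bifurcation, and Theorem \ref{thm:stable} by letting the period of minimizers tend to infinity. Section \ref{sec:cos} proves Theorem \ref{thm:cos}. Three auxiliary lemmas are proved in Appendix \ref{sec:app}.

\section{Preliminary analysis}\label{sec:prelim}
In this section we describe the kernel of $\cL$, give the estimates that replace comparison arguments, and determine when a straight dislocation is unstable. We will need to rotate coordinates, so we allow any symbol such that
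\begin{equation}\label{eq:S}
m\in C^\infty(\R^2\setminus\{0\})\text{ is positive, even and $1$-homogeneous},\qquad m(k_1,0)=|k_1|.
\end{equation}
We write $\jx=(1+x^2)^{1/2}$.

\subsection{The symbol and the kernel}
Let $\mu(\theta)=m(\cos\theta,\sin\theta)$, and let $T=\mu+\mu''$ be the line tension. For bounded $C^2$ functions,
\begin{equation}\label{eq:kernel}
\cL u(X)=\mathrm{P.V.}\int_{\R^2}\big(u(X)-u(X+Y)\big)K(Y)\ud Y,\qquad K(r\cos\theta,r\sin\theta)=\frac{T(\theta+\pi/2)}{2\pi r^3}.
\end{equation}
Indeed, $\int_0^\infty(1-\cos rt)r^{-2}\ud r=\pi|t|/2$. So the symbol of the right side at $(\cos\vartheta,\sin\vartheta)$ is $\frac14\int_0^{2\pi}|\sin(\vartheta-\theta)|T(\theta)\ud\theta$, and two integrations by parts show that this equals $\mu(\vartheta)$.

For $m=m_\beta$, differentiation gives
\begin{align}
K(x,z)&=\frac\beta{2\pi}\,\frac{(3-2\beta)x^4+\big(2\beta+6(1-\beta)^2\big)x^2z^2+\beta(3\beta-2)z^4}{|X|\,(x^2+\beta z^2)^3},\label{eq:K}\\
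k_2\p_{k_2}m&=\beta k_2^2|k|\,\frac{(3\beta-2)k_1^2+k_2^2}{(\beta k_1^2+k_2^2)^2}.\label{eq:dm}
\end{align}
We use four consequences.
\begin{enumerate}[(a)]
\item If $-1/2\le\nu\le1/3$, then $K(X)\ge c\,x^2z^2|X|^{-7}$.
\item If $\nu>1/3$, then $T(0)=3-2/\beta<0$. If $\nu<-1/2$, then $T(\pi/2)=\beta(3-2\beta)<0$.
\item If $\nu\le1/3$, then $k_2\p_{k_2}m\ge c\,k_2^4|k|^{-3}$. Hence the symbol $m(k)-|k_1|$ of
\[
\cR:=\cL-\Lambda
\]
is nonnegative, and it is positive for $k_2\ne0$.
\item We have $m_\beta(k)\ge\min(1,\beta)|k|$ and $m_\beta(k_2,k_1)=\beta\,m_{1/\beta}(k_1,k_2)$.
\end{enumerate}

\subsection{Regularity and decay}
For $\lambda>0$ let $G_\lambda$ be the convolution kernel of $\lambda(\lambda+\cL)^{-1}$. A bounded distributional solution satisfies
\begin{equation}\label{eq:fixed}
u=G_\lambda*\big(u-W'(u)/\lambda\big).
\end{equation}
The next two lemmas are proved in Appendix \ref{sec:app}.

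\begin{lemma}\label{lem:res}
Assume \eqref{eq:S}.
\begin{enumerate}[(i)]
\item $G_\lambda\in L^1(\R^2)$ and $\int|G_\lambda(x,z)|\ud z\le Cx^{-2}$. Bounded solutions of \eqref{eq:main} are smooth, and each derivative is bounded in terms of $m$, $W$ and $\|u\|_\infty$.
\item If $m=m_\beta$ with $1/2\le\beta\le2$, then $\|G_\lambda\|_{L^1}\le1+1/\pi<4/3$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:decay}
Assume \eqref{eq:S}. Let $V$ be bounded, with $V\to a_\pm>0$ uniformly in $z$ as $x\to\pm\infty$. If $w$ is bounded and $(\cL+V)w=f$, then
\[
\|\jx^2w\|_\infty\le C\big(\|w\|_\infty+\|\jx^2f\|_\infty\big),\qquad C=C(m,V).
\]
\end{lemma}

Let $u$ be a bounded solution for which \eqref{eq:far} holds uniformly. Applying Lemma \ref{lem:decay} with $V=W''(u)$, first to the first derivatives of $u$ and then to the second, gives
\begin{equation}\label{eq:decay}
|\nabla u|+|D^2u|\le C\jx^{-2},\qquad|u-\eta|\le C\jx^{-1}.
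\end{equation}
A bounded solution is Lipschitz. So if it is periodic in $z$ and satisfies \eqref{eq:far}, the limits are uniform and $u-\eta\in H^2(\Omega_L)$.

\subsection{The straight dislocation and its instability}
For $\phi=\eta+v\in\eta+H^{1/2}(\R)$ put
\[
D(\phi)=\tfrac12\langle\Lambda v,v\rangle+\langle\Lambda\eta,v\rangle,\qquad F_\R(\phi)=D(\phi)+\int_\R W(\phi).
\]
We quote two one-dimensional results.
\begin{itemize}
\item The equation $\Lambda\phi+W'(\phi)=0$ has a layer solution $U$, unique up to translation, and $c\jx^{-2}\le U'\le C\jx^{-2}$ \cite{CSM,CS}.
\item The minimizers of $F_\R$ on $\eta+H^{1/2}(\R)$ are exactly the translates of $U$. This is \cite[Theorem 3]{GLL} with $d=1$; see also \cite{PSV}.
\end{itemize}

\begin{lemma}\label{lem:unstable}
Assume \eqref{eq:S} and $T(0)<0$. Let $\phi$ be a bounded, monotone, nonconstant solution of $\Lambda\phi+W'(\phi)=0$, and let $\rho=\phi'$. Then there is $q_0>0$ such that
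\[
\Theta(q):=\int_\R\big(m(\xi,q)-|\xi|\big)|\hat\rho(\xi)|^2\ud\xi<0\qquad\text{for }0<|q|<q_0.
\]
For such $q>0$, the second variation of the energy at $\phi$ on $\Omega_{2\pi/q}$ is negative in the direction $\rho(x)\cos qz$. Moreover, $\phi(x)$ is not stable in $\R^2$.
\end{lemma}

\begin{proof}
We have $\rho\in L^1\cap L^\infty$ and $\Lambda\rho+W''(\phi)\rho=0$. Hence $\rho\in H^1$, and $\hat\rho$ is continuous with $\hat\rho(0)\neq0$. Put $\sigma(p)=m(1,p)$, so that $\sigma''(0)=T(0)<0$. The function $\Theta$ is even, and for $q>0$
\[
\Theta(q)=\int_0^\infty\xi\big(\sigma(q/\xi)+\sigma(-q/\xi)-2\sigma(0)\big)|\hat\rho(\xi)|^2\ud\xi.
\]
Fix $A$ large. For $\xi>Aq$ the integrand is at most $\frac12T(0)q^2\xi^{-1}|\hat\rho|^2$. For $\xi<Aq$ it is $O(q)$. Therefore $\Theta(q)\le Cq^2-cq^2\log(1/q)$ for small $q$.

Since $\langle(\Lambda+W''(\phi))\rho,\rho\rangle=0$, the second variation in the direction $\rho\cos qz$ is a positive multiple of $\Theta(q)$. In the plane, $\cQ(\rho(x)\chi(z))$ is a positive multiple of $\int\Theta|\hat\chi|^2$. This is negative for a real Schwartz function $\chi\ne0$ with spectrum in $\{0<|q|<q_0\}$. Finally, $C_c^\infty$ is dense in $H^{1/2}(\R^2)$.
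\end{proof}

\section{Existence and rigidity of minimizers}\label{sec:min}
When $K$ changes sign, truncation and rearrangement need not lower the energy. We therefore split $u\in\cA_L$ as $u=\bar u(x)+w$, where $\bar u$ is the average in $z$. Then
\begin{equation}\label{eq:split}
F_L(u)=L\,D(\bar u)+\frac12\langle\cL w,w\rangle+\int_{\Omega_L}W(u).
\end{equation}
The second term controls $\|w\|_{H^{1/2}}^2$, because $w$ has no frequencies with $|k|<2\pi/L$. We first show how to control $\bar u$, and then prove Theorem \ref{thm:min}.

\subsection{A compactness lemma}
Write $\Delta_h\phi=\phi(\cdot+h)-\phi$. The integral formula for $\Lambda$ gives
\begin{equation}\label{eq:D}
D(\phi)=\frac1{2\pi}\int_0^\infty\frac{\|\Delta_h\phi\|_2^2-\|\Delta_h\eta\|_2^2}{h^2}\ud h.
\end{equation}
In particular $D$ and $F_L$ are translation invariant. For $\delta>0$ let
\[
Z=\{\pm1\}\cup\{t:|t|\ge1+\delta\},\qquad\omega(t)=\operatorname{dist}(t,Z).
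\]
By \eqref{eq:W} we can fix $\delta$ so small that $W\ge c\,\omega^2$ on $\R$ for some $c>0$.

\begin{lemma}\label{lem:compact}
Let $\eps>0$ and $A\in\R$. If $\phi\in\eta+H^{1/2}(\R)$ and $D(\phi)+\eps\|\omega(\phi)\|_2^2\le A$, then there is $x_0$ such that $\|\phi(\cdot+x_0)-\eta\|_{H^{1/2}}\le C(\eps,A)$. In particular, $D(\phi)+\eps\|\omega(\phi)\|_2^2$ is bounded below.
\end{lemma}

\begin{proof}
Let $s(x)$ be a nearest point of $Z$ to $\phi(x)$, chosen measurably, and let $b=\|\phi-s\|_2=\|\omega(\phi)\|_2$. Write $s=s_0+r$ with $s_0=\sgn s$. At each point, either $r=0$ or $s_0r\ge\delta$. The sets $\{s_0\ne\sgn x\}$ and $\{r\neq0\}$ have finite measure, because $s-\sgn x\in L^2$.

Let $n(h)=|\{x:s_0(x)=1,\ s_0(x+h)=-1\}|$. From $\int\Delta_hs_0=2h$ we get $\|\Delta_hs_0\|_2^2=4h+8n(h)$. Since $\Delta_hs_0\,\Delta_hr\ge0$,
\begin{equation}\label{eq:N}
N(h):=\|\Delta_hs\|_2^2-4h\ge8n(h)+\|\Delta_hr\|_2^2.
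\end{equation}
The inequality $\|\Delta_h\phi\|_2\ge\|\Delta_hs\|_2-2b$ yields the two bounds
\[
\|\Delta_h\phi\|_2^2\ge4h-8b\sqrt h,\qquad\|\Delta_h\phi\|_2^2\ge4h+\tfrac12N(h)-8b\sqrt h-8b^2.
\]
Also $\|\Delta_h\eta\|_2^2\le Ch^2$ for $h\le1$, and $\|\Delta_h\eta\|_2^2\le4h+C$ for $h\ge1$. The first bound, used in \eqref{eq:D} for $h\ge1$, gives $D(\phi)\ge-C-Cb$. Hence $b\le C$. The second bound then gives
\[
\int_0^1\frac{\|\Delta_h\phi\|_2^2}{h^2}\ud h+\int_1^\infty\frac{N(h)}{h^2}\ud h\le C.
\]
Since $N\le2\|\Delta_h\phi\|_2^2+8b^2$, it follows that $\int_1^\infty\ell^{-3}\int_0^{2\ell}N(h)\ud h\ud\ell\le C$. Put $\theta=\min(1,\delta^2/8)$. Because $\int_1^\infty\ud\ell/\ell$ diverges, there is $\ell\in[1,C(\eps,A)]$ with
\begin{equation}\label{eq:scale}
\int_0^{2\ell}N(h)\ud h\le\theta\ell^2.
\end{equation}

Let $\rho_j$ and $\tau_j$ be the densities of $\{s_0=1\}$ and $\{r\ne0\}$ in $I_j=[j\ell,(j+1)\ell)$. In \eqref{eq:N} and \eqref{eq:scale} we keep only the pairs with $x\in I_j$ and $x+h\in I_{j+1}$. This gives
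\begin{equation}\label{eq:dens}
\sum_j\rho_j(1-\rho_{j+1})\le\frac18,\qquad\sum_j(1-\tau_{j+1})\int_{I_j}r^2\le\theta\ell.
\end{equation}

We have $\rho_j\to0$ as $j\to-\infty$ and $\rho_j\to1$ as $j\to+\infty$. Let $j_0$ be the first index with $\rho_j\ge1/2$. By \eqref{eq:dens}, $\rho_j\ge1/2$ implies $\rho_{j+1}\ge3/4$. Hence $\sum_{j>j_0}(1-\rho_j)\le1/4$ and $\sum_{j<j_0-1}\rho_j\le1/4$. With $x_0=j_0\ell$, we obtain $|\{s_0\ne\sgn(x-x_0)\}|\le3\ell$.

Similarly, $\tau_j\ge1/2$ implies $\int_{I_j}r^2\ge\delta^2\ell/2$, and then $\tau_{j+1}\ge3/4$. Since $\tau_j\to0$ as $j\to\infty$, all $\tau_j$ are less than $1/2$. Thus $\|r\|_2^2\le2\theta\ell$.

Altogether $\|\phi(\cdot+x_0)-\eta\|_2\le C$. The bound on the $\dot H^{1/2}$ seminorm follows from $D(\phi(\cdot+x_0))\le A$ and $\Lambda\eta\in L^2$. For the last assertion, note that $D(\phi)\ge-C-Cb$ holds for every $\phi$.
\end{proof}

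\subsection{Proof of Theorem \ref{thm:min}: the threshold for minimizers}
\begin{proof}
(i) The function $\omega$ is $1$-Lipschitz, so $\omega(\bar u)^2\le2\omega(u)^2+2w^2$. By \eqref{eq:split}, for some small $\eps=\eps(L)>0$,
\[
F_L(u)\ge L\big(D(\bar u)+\eps\|\omega(\bar u)\|_2^2\big)+\eps\|w\|_{H^{1/2}}^2.
\]
By Lemma \ref{lem:compact}, $F_L$ is bounded below, and after translations a minimizing sequence has $u_n-\eta$ bounded in $H^{1/2}(\Omega_L)$. A subsequence converges weakly and almost everywhere. The quadratic term in \eqref{eq:F} is weakly lower semicontinuous, the linear term converges, and Fatou's lemma applies to the last term. So the limit is a minimizer.

If $W''$ is bounded, a minimizer $u=\eta+v$ satisfies $\cL v=-\Lambda\eta-W'(u)\in L^2$. Hence $v\in H^1$. The right side is then in $H^1$, so $v\in H^2(\Omega_L)$. Thus $v$ is bounded and tends to zero uniformly as $|x|\to\infty$. Smoothness follows from Lemma \ref{lem:res}.

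(ii) For $u=\eta+v\in\cA_L$, Fubini's theorem and property (c) give
\[
F_L(u)=\int_0^LF_\R\big(u(\cdot,z)\big)\ud z+\frac12\langle\cR v,v\rangle\ge LF_\R(U)=F_L(U).
\]
Equality forces $\hat v$ to vanish for $k_2\ne0$. So $u$ is independent of $z$ and minimizes $F_\R$, which means that it is a translate of $U$.

(iii) By property (b) and Lemma \ref{lem:unstable}, $\min F_L<F_L(U)$ for $L>2\pi/q_0$. Every $z$-independent function has energy at least $F_L(U)$, so none is a minimizer. If $W''\ge-\kappa$, then $W(u)\ge W(\bar u)+W'(\bar u)w-\frac\kappa2w^2$. Inserting this in \eqref{eq:split},
\begin{equation}\label{eq:small}
F_L(u)\ge LF_\R(\bar u)+\frac12\Big(\frac{2\pi}L\min_{|k|=1}m-\kappa\Big)\|w\|_2^2.
\end{equation}
The last assertion follows from property (d).
\end{proof}

\begin{remark}
Let $\nu\le1/3$, and let $u$ be a bounded solution on $\Omega_L$ that satisfies \eqref{eq:far} and is minimal only under compactly supported perturbations, as in \cite[Theorem 4]{GLL}. By \eqref{eq:decay}, $U-u\in H^2(\Omega_L)$. Approximating $U-u$ in $H^2$ by test functions gives $F_L(u)\le F_L(U)$. So $u$ is a translate of $U$.
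\end{remark}

\begin{remark}
The existence proof and the proof of (ii) work on $\R\times\mathbb T^{d-1}$ for every $d$. Existence needs only $m(k)\asymp|k|$ and $m(k_1,0)=|k_1|$. Part (ii) needs in addition that $m(k)>|k_1|$ off the $k_1$ axis.
\end{remark}

\section{The De Giorgi conjecture and stable solutions}\label{sec:DG}
We first treat the closed range in which $K\ge0$, and then construct the two kinds of counterexamples.

\subsection{Nonnegative kernels}
The following argument combines the test function $\zeta|\p_eu|$, used for nonlocal equations in \cite{HRSV}, with the idea from \cite{CSV,DG} of deducing a $BV$ bound from stability. We include it because at the endpoints $K$ vanishes on a line.

\begin{lemma}\label{lem:stable}
A bounded stable solution of $\Lambda\phi+W'(\phi)=0$ on $\R$ is monotone. If $-1/2\le\nu\le1/3$, a bounded stable solution of \eqref{eq:main} in $\R^2$ is one-dimensional.
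\end{lemma}

\begin{proof}
We treat the dimensions $d=1,2$ together, with $K(x)=1/(\pi x^2)$ when $d=1$. Let $w=\p_eu$ for a unit vector $e$, so that $(\cL+W''(u))w=0$. Let $\zeta=\zeta_0(\cdot/R)$, where $R\ge2$ and $\zeta_0\in C_c^\infty(B_2)$ is nonnegative and equals $1$ on $B_1$. Put
\[
S(X,Y)=K(X-Y)\big(\zeta(X)-\zeta(Y)\big)^2,\qquad J(X)=\int S(X,Y)w(Y)\ud Y.
\]
Testing the equation for $w$ with $\zeta^2w$ gives $\cQ(\zeta w)=\frac12\int wJ$. Also, with $w_\pm$ the positive and negative parts,
\[
0\le\cQ(\zeta|w|)=\cQ(\zeta w)-4\iint K(X-Y)(\zeta w_+)(X)(\zeta w_-)(Y)\ud X\ud Y.
\]

With $r=|X-Y|$, we have
\[
|S|\le CR^{-2}r^{1-d},\qquad|\nabla_YS|\le C\min\big(R^{-2}r^{-d},\,R^{-1}r^{-d-1}\big).
\]
If $|X|>4R$, then $S(X,\cdot)$ is supported in $B_{2R}$. In the region $r>1$ we integrate by parts, using $w=\p_eu$ and the boundedness of $u$. This yields
\[
|J(X)|\le CR^{d-1}(\log R)(R+|X|)^{-d-1}.
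\]
Consequently, if $\int_{B_r}|w|\le Cr^\alpha$ for all $r\ge1$, with $0<\alpha\le d$, a dyadic summation gives
\begin{equation}\label{eq:kato}
\iint_{B_R\times B_R}K(X-Y)\,w_+(X)\,w_-(Y)\ud X\ud Y\le CR^{\alpha-2}\log R.
\end{equation}
We may always take $\alpha=d$. For $d=1$, letting $R\to\infty$ shows that $w$ does not change sign.

Let $d=2$. By property (a), $K(X-Y)\ge c\theta^2R^{-3}$ on $B_R\times B_R$, except on the set where a coordinate of $X-Y$ has modulus less than $\theta R$. That set has measure at most $C\theta R^4$. Taking $\theta=R^{-1/3}$ and $\alpha=2$, we find
\[
\int_{B_R}w_+\int_{B_R}w_-\le CR^{11/3}\log R.
\]
Since $|\int_{B_R}w|\le CR$, this implies $\int_{B_R}|w|\le CR^{15/8}$. Now use \eqref{eq:kato} with $\alpha=15/8$ and let $R\to\infty$. As $K>0$ almost everywhere, $w$ does not change sign.

The closed sets $\{e:\p_eu\ge0\}$ and $\{e:\p_eu\le0\}$ are therefore antipodal and cover the unit circle. They must intersect, so $\p_eu\equiv0$ for some $e$.
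\end{proof}

\subsection{Proof of Theorem \ref{thm:DG}: curved layer solutions}
We do not know the multiplicity of the eigenvalue that crosses zero, so we use a variational bifurcation argument. It rests on the following instance of the homotopy invariance of critical groups; cf.\ \cite{MW}. A proof is in Appendix \ref{sec:app}.

\begin{lemma}\label{lem:finite}
Let $I$ be a compact interval and $\overline B_r\subset\R^n$. For $q\in I$ let $g_q\in C^2(\overline B_r)$, with $g_q(0)=0$ and $\nabla g_q(y)$ continuous in $(q,y)$. Suppose that $0$ is the only critical point of each $g_q$ in $\overline B_r$. Then $0$ is a local minimum of $g_q$ either for all $q\in I$ or for none.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:DG}]
Let $-1/2\le\nu\le1/3$, and let $u$ be a layer solution. With $\rho=u_x>0$, testing $(\cL+W''(u))\rho=0$ with $\varphi^2/\rho$ gives
\[
\cQ(\varphi)=\frac12\iint K(X-Y)\rho(X)\rho(Y)\Big(\frac\varphi\rho(X)-\frac\varphi\rho(Y)\Big)^2\ud X\ud Y\ge0.
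\]
So $u$ is one-dimensional by Lemma \ref{lem:stable}.

Now let $\nu\notin[-1/2,1/3]$. By property (b) there is $e=(\cos\theta_0,\sin\theta_0)$ with $T(\theta_0)<0$ and $\cos\theta_0>0$. If $\nu>1/3$ we take $\theta_0=0$. Rotate the coordinates so that $e$ becomes the first axis, and divide the equation by $m(e)$. Keeping the same notation, we now have \eqref{eq:W}, \eqref{eq:S} and $T(0)<0$.

\emph{Step 1: bifurcation.} We rescale $z$ and work on $\Omega=\Omega_{2\pi}$, with the operator $\cL^q$ of symbol $m(k_1,qk_2)$, $q>0$. Solutions on $\Omega$ correspond to solutions of \eqref{eq:main} of period $2\pi/q$. Let $P$ be the $L^2$ projection onto $\{U'\}^\perp$. For $v\in PH^2(\Omega)$ put
\begin{align*}
f_q(v)&=\frac12\langle\cL^qv,v\rangle+\int_\Omega\big[W(U+v)-W(U)-W'(U)v\big],\\
\Phi(q,v)&=P\big[\cL^qv+W'(U+v)-W'(U)\big].
\end{align*}
Thus $f_q(v)$ is the energy of $U+v$ minus that of $U$, and $\Phi$ is its $L^2$ gradient. Since $H^2(\Omega)$ is an algebra, $\Phi$ is a $C^1$ map into $PH^1(\Omega)$.

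Let $\Sigma$ be the set of $q$ for which $0$ is a local minimum of $f_q$ in $PH^2$. Large $q$ belong to $\Sigma$, by \eqref{eq:small} with $\kappa$ a bound for $|W''|$ on $[-2,2]$. Small $q$ do not, by Lemma \ref{lem:unstable}. Let $q_*>0$ be a boundary point of $\Sigma$.

The self-adjoint operator $A=P(\cL^{q_*}+W''(U))$ on $PL^2$ is nonnegative, by continuity in $q$. Its essential spectrum is positive and bounded away from $0$, by Weyl's theorem and $W''(\pm1)>0$. Hence $N=\ker A$ is finite-dimensional. By ellipticity, $N\subset H^2$ and $A:PH^2\cap N^\perp\to PH^1\cap N^\perp$ is an isomorphism. Moreover $\langle A\psi,\psi\rangle\ge c\|\psi\|_{H^{1/2}}^2$ on $N^\perp$.

This coercivity persists for the Hessian of $f_q$ at $v$, when $q$ is near $q_*$ and $v$ is small in $H^2$. So for small $y\in N$, the function $f_q(y+\cdot)$ is strictly convex on a fixed small ball of $PH^2\cap N^\perp$. By the implicit function theorem it has a critical point $\psi(q,y)$ there, of class $C^1$ in $(q,y)$, with $\psi(q,0)=0$. This point is its minimum on the ball. Put
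\[
g_q(y)=f_q\big(y+\psi(q,y)\big).
\]
For $q$ near $q_*$, we have $q\in\Sigma$ if and only if $0$ is a local minimum of $g_q$. Critical points of $g_q$ give zeros of $\Phi(q,\cdot)$.

Every neighborhood of $q_*$ meets both $\Sigma$ and its complement. Hence $N\ne\{0\}$, and Lemma \ref{lem:finite} gives $q_n\to q_*$ and $v_n\to0$ in $H^2$ with $v_n\ne0$ and $\Phi(q_n,v_n)=0$. Thus $u_n=U+v_n$ solves
\[
\cL^{q_n}u_n+W'(u_n)=c_nU'
\]
for some constant $c_n$. Multiply by $\p_xu_n$ and integrate. The left side gives $0$, and $\langle U',\p_xu_n\rangle>0$ for large $n$. Hence $c_n=0$.

\emph{Step 2: monotonicity.} Undo the rescaling of $z$. Then $u_n$ is a $z$-periodic solution in $\R^2$ with uniform limits $\pm1$, and $\|u_n-U\|_\infty\to0$. By Lemma \ref{lem:res} and interpolation, $\|\nabla(u_n-U)\|_\infty\to0$. For any first derivative $\p$, the function $w=\p(u_n-U)$ satisfies
\[
(\cL+W''(U))w=\big(W''(U)-W''(u_n)\big)(w+\p U).
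\]
The norm $\|\jx^2w\|_\infty$ is finite by \eqref{eq:decay}. Lemma \ref{lem:decay} gives
\[
\|\jx^2w\|_\infty\le o(1)+o(1)\|\jx^2w\|_\infty.
\]
Since $U'\ge c\jx^{-2}$, we conclude that
\[
|\nabla u_n-\nabla U|\le o(1)\,U'\quad\text{in }\R^2.
\]
Fix a direction with positive first component. For large $n$, the derivative of $u_n$ in that direction is positive, and $u_n$ goes from $-1$ to $1$ along each line with that direction. The original $x$ axis is such a direction, so $u_n$ is a layer solution of the original equation.

\emph{Step 3: $u_n$ is not one-dimensional.} Otherwise, by periodicity and the limits, $u_n$ would depend only on the rotated variable $x$. By Step 2 and the uniqueness of layers, $u_n=U(\cdot+c)$. The function $c\mapsto\langle U(\cdot+c)-U,U'\rangle$ is strictly increasing, and $v_n\perp U'$. Hence $c=0$, which contradicts $v_n\neq0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:stable}: curved stable solutions}
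The idea is to look at a minimizer of large period near the rightmost point of a level set. The level set has an unstable orientation there, so the limit cannot be straight.

\begin{proof}
Part (i) is contained in Lemma \ref{lem:stable}. For (ii), property (d) allows us to exchange the axes when $\beta>3/2$. This replaces $\beta$ by $1/\beta$ and $W$ by $W/\beta$, and it preserves \eqref{eq:H}. So we may assume $1/2\le\beta<2/3$, that is, $T(0)<0$.

\emph{Step 1: a bound independent of the period.} By \eqref{eq:H} there is $\Gamma\in C_c^\infty(\R)$ such that $\Gamma(t)=t-W'(t)/\lambda$ on $[-M,M]$ and
\[
M':=(1+1/\pi)\sup|\Gamma|<M.
\]
Define $\widetilde W$ by $\widetilde W'(t)=\lambda(t-\Gamma(t))$ and $\widetilde W(1)=0$. Then $\widetilde W=W$ on $[-M,M]$, and $t\widetilde W'(t)>0$ for $|t|\ge M$. So $\widetilde W$ satisfies \eqref{eq:W}, and $\widetilde W''$ is bounded.

Let $u_L$ be a minimizer for $\widetilde W$ on $\Omega_L$, given by Theorem \ref{thm:min}(i). By \eqref{eq:fixed}, $u_L=G_\lambda*\Gamma(u_L)$. Lemma \ref{lem:res}(ii) gives $|u_L|\le M'$. In particular, $u_L$ solves \eqref{eq:main} with the original potential.

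\emph{Step 2: the limit.} Fix $t_0\in(-1,1)$ with $W'(t_0)<0$. The set $\{u_L\le t_0\}$ has a point with largest $x$ coordinate, and we translate this point to the origin. By Lemma \ref{lem:res}(i), along a sequence $L\to\infty$ the functions $u_L$ converge in $C^2_{\rm loc}$ to a solution $u$ with
\begin{equation}\label{eq:right}
|u|\le M',\qquad u(0)=t_0,\qquad u\ge t_0\ \text{ on }\{x\ge0\}.
\end{equation}
Let $\varphi\in C_c^\infty(\R^2)$, and let $\varphi_L$ be its periodization in $z$. The quantities $\langle\cL\varphi_L,\varphi_L\rangle_{\Omega_L}$ are Riemann sums in $k_2$, and they converge to $\langle\cL\varphi,\varphi\rangle$. The minimality of $u_L$ and its equation therefore give
\[
\frac12\langle\cL\varphi,\varphi\rangle+\int_{\R^2}\big[\widetilde W(u+\varphi)-\widetilde W(u)-\widetilde W'(u)\varphi\big]\ge0.
\]
When $|u+\varphi|\le M$, the left side is the change of the original energy under the perturbation $\varphi$. This proves the minimality. Since $M'<M$, it also proves that $u$ is stable.

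\emph{Step 3: $u$ is not one-dimensional.} Suppose that $u=\phi(e\cdot X)$, so that $m(e)\Lambda\phi+W'(\phi)=0$. If $e\ne(\pm1,0)$, then $e\cdot X$ takes every real value on the line $x=0$. By \eqref{eq:right}, $\phi$ has a global minimum at $0$. Then $\Lambda\phi(0)\le0$, which contradicts $W'(t_0)<0$.

Hence $u=\phi(x)$, and $\phi$ is nonconstant because $W'(t_0)\neq0$. Testing stability with $\varphi(x)\chi(\eps z)$ and letting $\eps\to0$ shows that $\phi$ is stable on $\R$. So $\phi$ is monotone, by Lemma \ref{lem:stable}. Lemma \ref{lem:unstable} now says that $u$ is not stable in $\R^2$, a contradiction.
\end{proof}

\section{Uniqueness for the sinusoidal potential}\label{sec:cos}
In this section $W$ is given by \eqref{eq:cos}. Then
\begin{equation}\label{eq:alg}
W'^2=2aW-\pi^2W^2,\qquad\int_{-1}^1W=\frac{2a}{\pi^2},\qquad U(x)=\frac2\pi\arctan(ax).
\end{equation}
Define the linear operator
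\[
B=\Lambda-a\,x\p_x.
\]
Since $\Lambda U=-W'(U)=\frac2\pi\,a^2x/(1+a^2x^2)$, we have $BU=0$. We will pair the equation with $Bu$ and obtain two inequalities of opposite sign.

\subsection{Two identities}
The first identity combines a Pohozaev identity with a completion of the square in the manner of Bogomolny. The function $\phi$ in it is not assumed to solve any equation.

\begin{lemma}\label{lem:slice}
Let $\phi\in C^2(\R)$ satisfy $\phi(\pm\infty)=\pm1$ and $|\phi'|+|\phi''|\le C\jx^{-2}$. Put $E=\Lambda\phi+W'(\phi)$. Then
\[
2\int_\R E\,B\phi=\int_\R E^2+\int_\R\big(\phi'-\pi W(\phi)\big)^2.
\]
\end{lemma}

\begin{proof}
We have $\Lambda\phi(x)=\frac1\pi\,\mathrm{P.V.}\int\phi'(y)(x-y)^{-1}\ud y$ and $x\phi'\in L^2$. Symmetrizing in $x$ and $y$ gives $\int x\phi'\Lambda\phi=\frac1{2\pi}(\int\phi')^2=\frac2\pi$. Since $W(\phi)=O(x^{-2})$, an integration by parts yields
\[
\int E\,x\phi'=\frac2\pi-\int W(\phi).
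\]
Next, $\|\Lambda\phi\|_2=\|\phi'\|_2$. By \eqref{eq:alg},
\begin{align*}
\int E\,(2\Lambda\phi-E)&=\int\big(\phi'^2-W'(\phi)^2\big)\\
&=\int\big(\phi'-\pi W(\phi)\big)^2+2\pi\int_{-1}^1W-2a\int W(\phi)\\
&=\int\big(\phi'-\pi W(\phi)\big)^2+2a\int E\,x\phi'.\qedhere
\end{align*}
\end{proof}

The second identity is where the condition $\nu\le1/3$ enters. We use the unitary Fourier transform.

\begin{lemma}\label{lem:positive}
Let $\nu\le1/3$. If $f\in H^2(\R^2)$ and $xf_x\in L^2(\R^2)$, then
\[
\langle\cR f,Bf\rangle=\int\Big[\big(m-|k_1|\big)|k_1|+\frac a2\,k_2\p_{k_2}m\Big]|\hat f|^2\ud k\ge c\int\frac{k_2^4}{|k|^3}|\hat f|^2\ud k.
\]
\end{lemma}

\begin{proof}
The first term in brackets comes from $\langle\cR f,\Lambda f\rangle$. For the second, let $f_t(x,z)=f(tx,z)$. By homogeneity,
\[
\langle\cR f_t,f_t\rangle=\int\big(m(k_1,k_2/t)-|k_1|\big)|\hat f|^2\ud k.
\]
The map $t\mapsto f_t$ is differentiable in $L^2$ and continuous in $H^1$. Differentiating at $t=1$ gives $2\langle\cR f,xf_x\rangle=-\int k_2\p_{k_2}m\,|\hat f|^2$. The inequality follows from property (c).
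\end{proof}

\subsection{Proof of Theorem \ref{thm:cos}: the Gibbons conjecture}
\begin{proof}
The failure for $\nu>1/3$ is part of Theorem \ref{thm:DG}. Let $\nu\le1/3$ and $v=u-U$. Below, $\|\cdot\|$ is the $L^2$ norm in $x$, and $v(z)$ stands for $v(\cdot,z)$. By \eqref{eq:decay}, the norms
\[
\|v(z)\|_{L^{4/3}(\R)},\quad\|v(z)\|,\quad\|\nabla v(z)\|,\quad\|D^2v(z)\|,\quad\|xv_x(z)\|,\quad\|Bv(z)\|
\]
are bounded uniformly in $z$.

Apply Lemma \ref{lem:slice} to $\phi=u(\cdot,z)$. By the equation, $E=-\cR u=-\cR v$, and also $B\phi=Bv$. Therefore
\begin{equation}\label{eq:neg}
\int_\R\cR v\,Bv\ud x\le0\qquad\text{for every }z.
\end{equation}
Let $\chi(z)=\chi_0(z/R)$, where $R\ge1$, $\chi_0\in C_c^\infty(-2,2)$ and $\chi_0=1$ on $[-1,1]$. Put
\[
f=\chi v,\qquad\mathcal N_R=\int k_2^4|k|^{-3}|\hat f|^2\ud k.
\]
Multiplication by $\chi$ commutes with $B$ and with $\Lambda$. By Lemma \ref{lem:positive} and \eqref{eq:neg},
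\begin{equation}\label{eq:comm}
c\,\mathcal N_R\le\langle\cR f,Bf\rangle\le\big\langle[\cL,\chi]v,\chi Bv\big\rangle\le C\int_{-2R}^{2R}\big\|([\cL,\chi]v)(z)\big\|\ud z.
\end{equation}

We now estimate the commutator. Let $K_s=K(\cdot,s)$. The kernel is even in each variable, so \eqref{eq:kernel} gives
\[
([\cL,\chi]v)(z)=\int_0^\infty K_s*\Big[\big(\chi(z)-\chi(z+s)\big)v(z+s)+\big(\chi(z)-\chi(z-s)\big)v(z-s)\Big]\ud s,
\]
with convolution in $x$. By homogeneity, $\|K_s\|_{L^1}=Cs^{-2}$ and $\|K_s\|_{L^{4/3}}=Cs^{-9/4}$. Let $1\le A\le R$.

For $s>A$, the bracket has $L^{4/3}$ norm at most $Cs/R$. By Young's inequality, these $s$ contribute at most $CR^{-1}A^{-1/4}$ to the $L^2$ norm. For $s\le A$, we write the bracket as
\[
\big(\chi(z)-\chi(z+s)\big)\big(v(z+s)-v(z-s)\big)+\big(2\chi(z)-\chi(z+s)-\chi(z-s)\big)v(z-s).
\]
Its $L^2$ norm is at most $CsR^{-1}\int_{z-s}^{z+s}\|u_z(z')\|\ud z'+Cs^2R^{-2}$. Inserting both bounds in \eqref{eq:comm},
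\begin{equation}\label{eq:NR}
\mathcal N_R\le C\Big(\frac AR\int_{-3R}^{3R}\|u_z(z)\|\ud z+\frac AR+A^{-1/4}\Big).
\end{equation}

The choice $A=1$ gives $\mathcal N_R\le C$. Since $\|f\|_{H^2}^2\le CR$, the Cauchy--Schwarz inequality yields
\[
\int_{-R}^R\|u_z(z)\|^2\ud z\le\int k_2^2|\hat f|^2\ud k\le\mathcal N_R^{1/2}\Big(\int|k|^3|\hat f|^2\ud k\Big)^{1/2}\le CR^{1/2}.
\]
So the integral in \eqref{eq:NR} is at most $CR^{3/4}$. The choice $A=R^{1/5}$ now gives $\mathcal N_R\le CR^{-1/20}$.

For $\varphi\in C_c^\infty(\R^2)$ and large $R$,
\[
|\langle u_{zz},\varphi\rangle|=|\langle f_{zz},\varphi\rangle|\le\mathcal N_R^{1/2}\|\varphi\|_{\dot H^{3/2}}\longrightarrow0.
\]
Hence $u_{zz}=0$. Since $u$ is bounded, $u=\phi(x)$. Then $E=0$, and Lemma \ref{lem:slice} gives $\phi'=\pi W(\phi)$. The solutions of this equation with limits $\pm1$ are the translates of $U$.
\end{proof}

\appendix
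\section{Proofs of auxiliary lemmas}\label{sec:app}

\begin{proof}[Proof of Lemma \ref{lem:res}]
(i) Let $p$ be the inverse Fourier transform of $e^{-m}$. Near the origin, $|\p^\alpha(e^{-m}-1)|\le C_\alpha|k|^{1-|\alpha|}$, and all derivatives of $e^{-m}$ decay rapidly at infinity. A dyadic decomposition in $k$ gives $|p|+|\nabla p|\le C(1+|X|)^{-3}$. With $p_t=t^{-2}p(\cdot/t)$ we have
\[
G_\lambda=\lambda\int_0^\infty e^{-\lambda t}p_t\ud t.
\]
The two bounds on $G_\lambda$ follow. The same formula shows that convolution with $G_\lambda$ maps $L^\infty$ into $C^{1/2}$. It also maps $C^{1/2}$ into $C^1$, because $\|\nabla p_t*h\|_\infty\le Ct^{-1/2}\|h\|_{C^{1/2}}$. We apply this to \eqref{eq:fixed} and then, successively, to its derivatives.

(ii) Use polar coordinates $(r,\theta)$ for $k$, and put $\delta=(1-\beta)/(1+\beta)\in[-1/3,1/3]$. Then $m_\beta$ is a constant multiple of $r/(1-\delta\cos2\theta)$. Write $\|g\|_*$ for the $L^1$ norm of the convolution kernel with symbol $g$. This norm is invariant under dilations, so $\|G_\lambda\|_{L^1}=\|g_\delta\|_*$, where
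\[
g_\delta=1-\frac r{1+r-\delta\cos2\theta}=\frac1{1+r}-\sum_{n\ge1}\delta^n\,\frac{r\cos^n2\theta}{(1+r)^{n+1}}.
\]
If $|\delta|\le1/5$, then $2/3\le\beta\le3/2$ and $K\ge0$. In this case $p$ is a probability density, so $\|g_\delta\|_*=1$. We claim that
\begin{equation}\label{eq:coef}
\Big\|\frac{r\cos^n2\theta}{(1+r)^{n+1}}\Big\|_*\le\frac4\pi\qquad(n\ge1).
\end{equation}
For $1/5<|\delta|\le1/3$, comparison with $g_{\pm1/5}$, the sign being that of $\delta$, then gives
\[
\|g_\delta\|_*\le1+\frac4\pi\sum_{n\ge1}\big(3^{-n}-5^{-n}\big)=1+\frac1\pi.
\]

It remains to prove \eqref{eq:coef}. In polar coordinates $(\varrho,\vartheta)$, the kernel with symbol $re^{-r}\cos j\theta$ is $\frac{i^j}{2\pi}b_j(\varrho)\cos j\vartheta$, where $b_j(\varrho)=\int_0^\infty r^2e^{-r}J_j(r\varrho)\ud r$ and $J_j$ is the Bessel function. We differentiate the classical formula
\[
\int_0^\infty e^{-tr}J_j(r\varrho)\ud r=\frac{\varrho^j}{\sqrt{t^2+\varrho^2}\,\big(t+\sqrt{t^2+\varrho^2}\big)^j}
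\]
twice at $t=1$. With $s=\sqrt{1+\varrho^2}$, this gives
\[
b_j=\frac{\varrho^j\big((j^2-1)s^2+3js+3\big)}{(s+1)^js^5}=\frac1\varrho\,\frac{\mathrm d}{\mathrm d\varrho}\,\frac{\varrho^{j+2}(js+1)}{(s+1)^js^3}.
\]
For $j\ge1$ we have $b_j\ge0$ and $\int_0^\infty\varrho\,b_j\ud\varrho=j$, so $\|re^{-r}\cos j\theta\|_*=2j/\pi$. For $j=0$ the norm is the total variation of $\varrho^2/s^3$, which is $4/3^{3/2}<4/\pi$. Since $\cos^n2\theta$ is a convex combination of the functions $\cos j\theta$ with $0\le j\le2n$, we get $\|re^{-r}\cos^n2\theta\|_*\le4n/\pi$. Finally,
\[
\frac r{(1+r)^{n+1}}=\frac1{n!}\int_0^\infty t^{n-1}e^{-t}\,(tr)e^{-tr}\ud t,\qquad\frac1{n!}\int_0^\infty t^{n-1}e^{-t}\ud t=\frac1n.
\]
By dilation invariance, \eqref{eq:coef} follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:decay}]
For $\eps>0$ let $h_\eps(x)=\jx^{-2}+\eps$ and $\|w\|_\eps=\sup|w|/h_\eps<\infty$. By Lemma \ref{lem:res}(i), $|G_{a_\pm}|*h_\eps\le Ch_\eps$ with $C$ independent of $\eps$. At a point with $x\ge0$ we use
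\[
w=G_{a_+}*\big((1-V/a_+)w+f/a_+\big).
\]
The term with $f$ is at most $C\|\jx^2f\|_\infty\jx^{-2}$. We split the other term according to the first coordinate $x'$ of the variable of integration, with $R\ge1$.
\begin{itemize}
\item The region $x'>R$ contributes at most $C\sup_{x'>R}|1-V/a_+|\,\|w\|_\eps h_\eps(x)$.
\item The region $|x'|\le R$ contributes at most $C_R\|w\|_\infty\jx^{-2}$.
\item The region $x'<-R$ contributes at most
\[
C\|w\|_\eps\int_{-\infty}^{-R}\frac{h_\eps(x')}{(x-x')^2}\ud x'\le\frac CR\,\|w\|_\eps h_\eps(x).
\]
\end{itemize}
Points with $x\le0$ are treated in the same way with $G_{a_-}$. For $R$ large, independently of $\eps$,
\[
\|w\|_\eps\le\tfrac12\|w\|_\eps+C\big(\|w\|_\infty+\|\jx^2f\|_\infty\big).
\]
We absorb the first term and let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:finite}]
We show that the set $\Sigma$ of $q\in I$ for which $0$ is a local minimum is open and closed in $I$. If $q\in\Sigma$, the minimum is strict, because $0$ is an isolated critical point. So $g_q>0$ on a small sphere, and the same holds for $g_{q'}$ with $q'$ near $q$. The minimum of $g_{q'}$ on the enclosed ball is then attained at a critical point, which must be $0$. Thus $\Sigma$ is open.

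Let
\[
b=\frac r4\min\big\{|\nabla g_q(y)|:q\in I,\ r/4\le|y|\le r/2\big\}>0.
\]
A trajectory of $\dot y=-\nabla g_q(y)$ that crosses this annulus lowers $g_q$ by at least $b$. Choose $r'<r/4$ such that $|g_q|<b$ on $B_{r'}$ for all $q\in I$. For $q\in\Sigma$, let $O$ be the set of points of $B_{r'}$ whose trajectories stay in $B_r$ and converge to $0$. The origin is asymptotically stable, so $O$ is open and nonempty.

Along these trajectories $0\le g_q<b$, so they stay in $B_{r/2}$. The trajectory of a limit of points of $O$ therefore stays in $\overline B_{r/2}$, and it converges to the only critical point. Hence $O$ is closed in $B_{r'}$, and $O=B_{r'}$. It follows that $g_q\ge0$ on $B_{r'}$ for every $q\in\Sigma$. Since $r'$ does not depend on $q$, the set $\Sigma$ is closed.
\end{proof}

\end{document}
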